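\documentclass{article}

\usepackage[a4paper,vmargin=3truecm,hmargin=2truecm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Par}{\mathcal{P}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the hidden symmetry of the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A bias $\epsilon$ breaks the parity symmetry of the quantum Rabi model. When $\ell=2|\epsilon|$ is an integer, the Hamiltonian $H_\epsilon$ still commutes with a hidden symmetry operator $J_\epsilon$. By a theorem of Reyes-Bustos, Braak and Wakayama (arXiv:2101.04305), this operator exists for every $\ell$, is essentially unique, is self-adjoint, and squares to a polynomial of degree $\ell$ in $H_\epsilon$. We give a short, self-contained proof of the whole theorem. Existence follows from one identity between $2\times2$ matrices, which shows that on each eigenspace $J_\epsilon$ is the ordinary parity times a diagonal matrix of rising factorials. The other properties follow from one lemma on leading terms.
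\end{abstract}

\section{Introduction}

The Jaynes-Cummings model of a two-level system coupled to a bosonic mode is solved by a conserved quantity, the excitation number $a^\dag a+\sigma_+\sigma_-$. In the quantum Rabi model only the parity of this number is conserved, which still suffices for an exact solution \cite{B2011}. A bias term destroys the parity as well. In a suitable spin basis, the resulting asymmetric quantum Rabi model (AQRM) has the Hamiltonian
\begin{equation}\label{eq:H}
  H_\epsilon=a^\dag a+\Delta\sigma_x+g(a+a^\dag)\sigma_z+\epsilon\sigma_z
\end{equation}
on $\mathcal{H}=L^2(\R)\otimes\C^2$, where $[a,a^\dag]=1$ and $\sigma_x,\sigma_z$ are Pauli matrices. The parity in this basis is the self-adjoint involution $\Pi=\Par\sigma_x$, with $\Par=\exp(i\pi a^\dag a)$. It anticommutes with $a$, $a^\dag$ and $\sigma_z$, so that
\begin{equation}\label{eq:mirror}
  \Pi H_\epsilon\Pi=H_{-\epsilon}.
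\end{equation}

Although $\Pi$ is a symmetry only for $\epsilon=0$, energy levels cross for every $\epsilon\in\frac12\Z$ \cite{LB2015,KRW2021}. Ashhab \cite{A2020} gave numerical evidence that a symmetry behind these crossings must depend on $g$ and $\Delta$. Mangazeev, Batchelor and Bazhanov \cite{MBB2021} then found it for small $\ell=2|\epsilon|$, in the form $J_\epsilon=\Par Q$ with $Q$ a matrix of polynomials in $a$ and $a^\dag$. The general theorem is due to Reyes-Bustos, Braak and Wakayama \cite{RBW2021}. They obtain $Q$ from an overdetermined system of four recurrences for its coefficients. A second induction on the coefficients gives self-adjointness, a dimension count describes all solutions, and the relation $J_\epsilon^2=p_\epsilon(H_\epsilon)$ is deduced from a study of $J_\epsilon^3$ and a lemma on annihilators. Xie and Chen \cite{XC2022} shortened the recurrences by using the displaced operators $a^\dag+g$ and $a-g$.

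The work closest to ours is that of Kollar and Dutta \cite{KD2026}, who gave a closed formula for $J_\epsilon$ and a much shorter proof of its existence. They connect $H_\epsilon$ to $H_{-\epsilon}$ through the intermediate biases by $\ell$ first-order operators, each of which intertwines up to an error term. These operators are combined by a three-term recurrence with weights $j(\ell-j)/4$, and an induction shows that the errors cancel at the last step. Their formula also gives self-adjointness. For uniqueness they rely on the recurrences of \cite{RBW2021,XC2022}, and for the quadratic relation on \cite{RBW2021}. Li et al.\ \cite{L2026} construct $J_\epsilon$ order by order in $\Delta$. They also show that its kernel is trivial and prove the conjecture of \cite{RW2021} on $p_\epsilon$, two questions that we do not treat.

Our proof starts from the observation that the excitation number reappears in the AQRM, in the displaced form
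\[
  C=(a^\dag+g)(a-g)+\sigma_+\sigma_-,\qquad \sigma_+\sigma_-=\diag(1,0).
\]
A rising factorial in $C$, shifted by the energy, carries solutions of $H_\epsilon\psi=\lambda\psi$ directly to solutions of $H_{-\epsilon}\psi=\lambda\psi$. Since this operator is a diagonal matrix and does not contain $\Delta$, the claim is checked by inspecting four entries. No intermediate biases, weights or error terms occur. Substituting $H_\epsilon$ for the energy produces $J_\epsilon$. We then compute the leading term of an arbitrary polynomial intertwiner between two Hamiltonians of the form \eqref{eq:H}. For opposite biases this gives uniqueness and self-adjointness, and for equal biases it gives the quadratic relation.

Several ingredients are known. The displaced operators come from \cite{XC2022}. The form \eqref{eq:Hxy} of the Hamiltonian and the reformulation \eqref{eq:reduce} appear in \cite{KD2026}, as does the behaviour of the first-order part under $\Pi$. The substitution for the energy is the device used in a standard proof of the Cayley-Hamilton theorem. Lemma \ref{lem:lead} extends to two arbitrary biases the comparison of top coefficients made in \cite{RBW2021}. The Teukolsky-Starobinsky identities for confluent Heun equations (see \cite{F2009}) suggested looking for an energy-dependent intertwiner. We know of no earlier appearance of the identity \eqref{eq:key} or of the formulas \eqref{eq:T} and \eqref{eq:eigen}.

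Section \ref{sec:results} contains the statements and the formula for $J_\epsilon$. Section \ref{sec:proofs} contains the proofs, which use no result from the papers above.

\section{Main results}
\label{sec:results}

Throughout, $g$, $\Delta$ and $\epsilon$ are real and $g\Delta\neq0$. Let $\W={\rm Mat}_2(\C[a,a^\dag])$ be the algebra of $2\times2$ matrices over the Weyl algebra. It acts faithfully on the Schwartz space $\mathcal{S}\subset\mathcal{H}$, where all operator identities are understood. The degree of an element of $\W$ is the largest total degree in $a,a^\dag$ of its entries. As in \cite{RBW2021}, self-adjoint means equal to the formal adjoint; Remark \ref{rem:closure} shows that the closure of $J_\epsilon$ is then self-adjoint on $\mathcal{H}$.

The next three statements are the main results of \cite{RBW2021}, with the same numbering. In the second item we obtain integer coefficients in place of rational ones.

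\begin{thm}\label{thm:main}
  Let $\epsilon\in\frac12\Z$ and $\ell=2|\epsilon|$. Up to a constant factor, there is exactly one $Q_\epsilon\in\W$ of degree $\ell$ such that $J_\epsilon=\Par Q_\epsilon$ commutes with $H_\epsilon$. The factor can be chosen so that all of the following hold.
  \begin{enumerate}
  \item $J_\epsilon$ is self-adjoint.
  \item The entries of $Q_\epsilon$ are polynomials in $a,a^\dag,g,\Delta$ with integer coefficients.
  \item $Q_\epsilon\notin\C[H_\epsilon]$.
  \item $J_\epsilon^2=p_\epsilon(H_\epsilon;g,\Delta)$ for a unique polynomial $p_\epsilon(t;g,\Delta)$. It lies in $\Q[t,g,\Delta]$ and has degree $\ell$ in $t$, with leading coefficient $(2g)^{2\ell}$.
  \end{enumerate}
\end{thm}

\begin{thm}\label{thm:all}
  Let $\epsilon\in\frac12\Z$ and $Q\in\W$. Then $\Par Q$ commutes with $H_\epsilon$ if and only if $Q\in Q_\epsilon\,\C[H_\epsilon]$. A nonzero such $Q$ has degree at least $2|\epsilon|$.
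\end{thm}

\begin{prop}\label{prop:none}
  If $\epsilon\notin\frac12\Z$, $Q\in\W$ and $\Par Q$ commutes with $H_\epsilon$, then $Q=0$.
\end{prop}

The proof gives the operator explicitly. For $\epsilon=\ell/2\geq0$ we have $Q_\epsilon=\sigma_xT_\ell$, that is $J_\epsilon=\Pi T_\ell$, where
\begin{equation}\label{eq:T}
  T_0=I,\qquad T_{j+1}=(C+j)\,T_j-T_j\,(H_\epsilon+g^2+\epsilon).
\end{equation}
For negative bias, $J_{-\epsilon}=\Pi J_\epsilon\Pi$. Write $(z)_\ell=z(z+1)\cdots(z+\ell-1)$, with $(z)_0=1$. If $\psi\in\mathcal{S}$ and $H_\epsilon\psi=\lambda\psi$, then \eqref{eq:T} gives
\begin{equation}\label{eq:eigen}
  J_\epsilon\psi=\Pi\,(C-g^2-\epsilon-\lambda)_\ell\,\psi .
\end{equation}
Thus $\Delta$ enters the action of the symmetry on an eigenvector only through the eigenvalue.

\begin{rem}
  The assumption $g\Delta\neq0$, which is tacit in \cite{RBW2021}, cannot be dropped. If $g=0$, then $\Par$ commutes with $H_\epsilon$ for every $\epsilon$. If $\Delta=0$ and $g\ne0$, then $Q_\epsilon\sigma_z$ is a second solution of degree $\ell$.
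\end{rem}

\section{Proof of the main results}
\label{sec:proofs}

Conjugation by $\Pi$ fixes $\Par$, exchanges $H_\epsilon$ and $H_{-\epsilon}$, and preserves $\W$, degrees, adjoints and integrality of coefficients. We may therefore assume $\epsilon\geq0$. If $Q=\sigma_xX$, then $\Par Q=\Pi X$, and \eqref{eq:mirror} gives
\begin{equation}\label{eq:reduce}
  [H_\epsilon,\Par Q]=0\quad\Longleftrightarrow\quad H_{-\epsilon}X=XH_\epsilon .
\end{equation}

Put
\[
  x=a^\dag+g,\qquad y=a-g,\qquad N=xy,\qquad S=\diag(x,-y).
\]
Then $[y,x]=1$, $C=\diag(N+1,N)$ and
\begin{equation}\label{eq:Hxy}
  H_\epsilon+g^2=
  \begin{bmatrix} N+\epsilon+2gx & \Delta\\ \Delta & N-\epsilon-2gy\end{bmatrix}
  =N+2gS+\Delta\sigma_x+\epsilon\sigma_z .
\end{equation}
The monomials $x^iy^j$, of degree $i+j$, form a basis of $\C[a,a^\dag]$. Taking the commutator with $x$ or $y$ lowers the degree, and
\begin{equation}\label{eq:weight}
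  [N,x^iy^j]=(i-j)\,x^iy^j .
\end{equation}
The \emph{leading part} of a nonzero $X\in\W$ is the sum of its terms of degree $\deg X$, read as a matrix of polynomials in commuting variables $x,y$. Reordering $x$ and $y$ only creates terms of lower degree, so leading parts multiply whenever their product is nonzero. For example, $H_\epsilon^k$ has leading part $(xy)^kI$.

We first construct a solution of \eqref{eq:reduce}.

\begin{prop}\label{prop:exist}
  Let $\ell=2\epsilon\in\Z_{\geq0}$. The element $T=T_\ell$ defined by \eqref{eq:T} satisfies $H_{-\epsilon}T=TH_\epsilon$ and has leading part $(-2gS)^\ell$.
\end{prop}

\begin{proof}
  Let $E$ be a central indeterminate, and put $M=N-g^2-\epsilon-E$, $u=(M+1)_\ell$ and $v=(M)_\ell$. Since $Mx=x(M+1)$ and $yM=(M+1)y$, we have
  \[
    xu=vx,\qquad yv=uy,\qquad Mu=(M+\ell)v,
  \]
  where both sides of the last equality are $(M)_{\ell+1}$. Hence, entry by entry,
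  \begin{equation}\label{eq:key}
    \underbrace{\begin{bmatrix} M+2gx & \Delta\\ \Delta & M+\ell-2gy\end{bmatrix}}_{H_{-\epsilon}-E}
    \begin{bmatrix} u&0\\0&v\end{bmatrix}
    =
    \begin{bmatrix} v&0\\0&u\end{bmatrix}
    \underbrace{\begin{bmatrix} M+\ell+2gx & \Delta\\ \Delta & M-2gy\end{bmatrix}}_{H_{\epsilon}-E}.
  \end{equation}

  Make $\W$ a left $\W[E]$-module by letting $\W$ act by left multiplication and setting $E\cdot X=XH_\epsilon$. This is possible because left and right multiplications commute. As $\diag(u,v)=(C-g^2-\epsilon-E)_\ell$, the definition \eqref{eq:T} says that $T=\diag(u,v)\cdot I$. Also $(H_\epsilon-E)\cdot I=0$. Applying \eqref{eq:key} to $I$ therefore gives $H_{-\epsilon}T-TH_\epsilon=0$.

  Finally, $C-N$ and $H_\epsilon-N-2gS$ are constant matrices, and $\deg[N,T_j]\leq\deg T_j$ by \eqref{eq:weight}. So $T_{j+1}=-2gT_jS$ up to terms of degree at most $\deg T_j$, and $T_j$ has leading part $(-2gS)^j$ for every $j$.
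\end{proof}

\begin{ex}
  For $\ell=1$ and $\ell=2$, respectively, \eqref{eq:T} gives
  \[
    T=-\begin{bmatrix}2gx&\Delta\\ \Delta&-2gy\end{bmatrix},\qquad
    T=\begin{bmatrix}4g^2x^2+\Delta^2&\Delta(2gx-2gy-1)\\ \Delta(2gx-2gy+1)&4g^2y^2+\Delta^2\end{bmatrix}.
  \]
  Up to constant factors, the operators $\Pi T$ are those of \cite{MBB2021}.
\end{ex}

Next we determine the leading part of an arbitrary intertwiner.

\begin{lem}\label{lem:lead}
  Let $\eta\leq\epsilon$ and $m=\epsilon-\eta$. Suppose that $X\in\W$ is nonzero and $H_\eta X=XH_\epsilon$. Then $m$ is an integer, and $X$ has leading part $c\,(xy)^kS^m$ for some $c\in\C\setminus\{0\}$ and $k\in\Z_{\geq0}$. In particular, $\deg X\geq m$.
\end{lem}

\begin{proof}
  Write $X=\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right]$ and $d=\deg X$. Let $\alpha_n$ be the part of degree $n$ of $\alpha$ in the basis $x^iy^j$, read as a commutative polynomial, and likewise for the other entries. By \eqref{eq:Hxy}, the hypothesis reads
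  \begin{align*}
    [N+2gx,\alpha]-m\alpha&=\Delta(\beta-\gamma), &
    [N,\beta]+(\epsilon+\eta)\beta+2g(x\beta+\beta y)&=\Delta(\alpha-\delta),\\
    [N-2gy,\delta]+m\delta&=\Delta(\gamma-\beta), &
    [N,\gamma]-(\epsilon+\eta)\gamma-2g(y\gamma+\gamma x)&=\Delta(\delta-\alpha).
  \end{align*}
  In degree $d+1$, the equations on the right give $2g(x+y)\beta_d=2g(x+y)\gamma_d=0$. Thus $\beta_d=\gamma_d=0$.

  In degree $d$, the equations on the left and \eqref{eq:weight} now show that $\alpha_d$ contains only monomials $x^iy^j$ with $i-j=m$, and $\delta_d$ only monomials with $j-i=m$. Since $\alpha_d$ and $\delta_d$ are not both zero, $m$ is an integer, $d=m+2k$ with $k\in\Z_{\geq0}$, and
  \[
    \alpha_d=c\,(xy)^kx^m,\qquad \delta_d=c'\,(xy)^k(-y)^m
  \]
  for some constants $c,c'$.

  In degree $d$, the upper right equation gives $2g(x+y)\beta_{d-1}=\Delta(\alpha_d-\delta_d)$, where $\beta_{-1}=0$. Evaluating at $(x,y)=(1,-1)$ and using $\Delta\neq0$, we get $c=c'$.
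\end{proof}

\begin{cor}\label{cor:all}
  Let $\ell=2\epsilon\in\Z_{\geq0}$ and $X\in\W$.
  \begin{enumerate}
  \item[(a)] If $H_{-\epsilon}X=XH_\epsilon$, then $X\in T\,\C[H_\epsilon]$.
  \item[(b)] If $H_\epsilon X=XH_\epsilon$, then $X\in\C[H_\epsilon]$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Apply the lemma with $m=\ell$ in case (a) and $m=0$ in case (b). A nonzero solution has the same leading part as a multiple of the solution $TH_\epsilon^k$, respectively $H_\epsilon^k$. Subtract this multiple and use induction on the degree.
\end{proof}

The results of Section \ref{sec:results} now follow, with $Q_\epsilon=\sigma_xT$ and $J_\epsilon=\Pi T$.

\begin{proof}[Proof of Theorem \ref{thm:all} and Proposition \ref{prop:none}]
  By \eqref{eq:reduce}, the description of the solutions is given by Proposition \ref{prop:exist} and Corollary \ref{cor:all}(a). Lemma \ref{lem:lead} with $\eta=-\epsilon$ shows that a nonzero solution requires $2\epsilon\in\Z$ and has degree at least $2\epsilon$.
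\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By \eqref{eq:reduce} and Proposition \ref{prop:exist}, $J_\epsilon$ commutes with $H_\epsilon$ and $Q_\epsilon$ has degree $\ell$. Uniqueness follows from Theorem \ref{thm:all}, because $Q_\epsilon H_\epsilon^k$ has degree $\ell+2k$.

  (1) Put $X^*=\Pi X^\dag\Pi$ for $X\in\W$. This conjugate-linear map reverses products and preserves degrees. It fixes $S$, because $\Par x^\dag\Par=-y$, $\Par y^\dag\Par=-x$, and conjugation by $\sigma_x$ exchanges the diagonal entries. Since $T=(-2gS)^\ell$ up to terms of lower degree, $T^*-T$ has degree less than $\ell$. But $\Pi(T^*-T)=J_\epsilon^\dag-J_\epsilon$ commutes with $H_\epsilon=H_\epsilon^\dag$, so it vanishes by Theorem \ref{thm:all}.

  (2) This is clear from \eqref{eq:T}, since $\epsilon$ enters $H_\epsilon+g^2+\epsilon$ only through $\epsilon(\sigma_z+1)=\diag(\ell,0)$.

  (3) The leading part of $Q_\epsilon$ is antidiagonal, while that of a nonzero polynomial in $H_\epsilon$ is diagonal.

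  (4) By (1), $J_\epsilon^2=J_\epsilon^\dag J_\epsilon=T^\dag T$ lies in $\W$. It commutes with $H_\epsilon$, so $T^\dag T=\sum_k c_kH_\epsilon^k$ by Corollary \ref{cor:all}(b). The leading part of $S^\dag$ is $\diag(y,-x)$, hence that of $T^\dag T$ is $(2g)^{2\ell}(xy)^\ell I$. Therefore $c_\ell=(2g)^{2\ell}$ and $c_k=0$ for $k>\ell$. Now expand in the basis $(a^\dag)^ia^j$. Then $c_k$ is the coefficient of $(a^\dag)^ka^k$ in the upper left entry of $T^\dag T-\sum_{j>k}c_jH_\epsilon^j$. By (2) and descending induction on $k$, each $c_k$ is uniquely determined and is a polynomial in $g,\Delta$ with rational coefficients.
\end{proof}

We close with two remarks, neither of which was used above.

\begin{rem}
  The identity \eqref{eq:key} shows where the half-integers come from. Take $u=f(M+1)$ and $v=f(M)$ for an arbitrary polynomial $f$, and write $2\epsilon$ for $\ell$. The terms in $x$, $y$ and $\Delta$ always agree, and the only remaining condition is $zf(z+1)=(z+2\epsilon)f(z)$. This is the functional equation of $\Gamma(z+2\epsilon)/\Gamma(z)$, which is a polynomial exactly when $2\epsilon\in\Z_{\geq0}$.
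\end{rem}

\begin{rem}\label{rem:closure}
  The operator $J_\epsilon$ is essentially self-adjoint on $\mathcal{S}$. To see this, let $D_s$ be the domain of $(a^\dag a)^s$ for $s\geq0$, so that $\mathcal{S}=\bigcap_sD_s$. The symmetric operator $V=H_\epsilon-a^\dag a$ has degree one and maps $D_{s+1/2}$ continuously into $D_s$. In particular, it has relative bound zero with respect to $a^\dag a$. By the Kato-Rellich theorem (a symmetric perturbation of relative bound less than one preserves self-adjointness and the domain \cite[Theorem X.12]{RS1975}), $H_\epsilon$ is self-adjoint on $D_1$. Its resolvent is compact, since $D_1$ embeds compactly in $\mathcal{H}$.

  If an eigenvector $\psi$ lies in $D_s$ with $s\geq1$, then $a^\dag a\,\psi=(\lambda-V)\psi$ shows that it lies in $D_{s+1/2}$. So the eigenspaces of $H_\epsilon$ are finite-dimensional subspaces of $\mathcal{S}$ with dense span. The symmetric operator $J_\epsilon$ preserves each of them, so $J_\epsilon\pm i$ maps each onto itself. Thus $J_\epsilon\pm i$ have dense range, which is the usual criterion for essential self-adjointness.
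\end{rem}

\end{document}
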